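# Power-Law Suppression of the Mobility of a Surface on a Random Substrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Metropolis dynamics of the discrete Gaussian model on a disordered substrate is studied analytically for an $L\times L$ sample with free edges. At fixed low temperature $T$, the mobility of a typical sample is proved to vanish at least as fast as a power of $L$, with an exponent that grows like $1/T$. The bound is uniform in the driving force $F$ up to the crossover value $F\sim L^{-2}$, where it becomes a temperature-dependent power of $F$. The proof is nonperturbative. It uses the free edge, and the periodic case remains open.

---

Quenched disorder in a substrate is expected to replace the roughening transition of a crystal surface by a transition into a glassy phase [1,2]. The dynamical signature of this phase is the loss of linear response: the surface stays rough, yet its mobility vanishes on large scales [3]. The evidence for this picture comes from renormalization group (RG) calculations and from simulations.

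Here a vanishing mobility is derived directly from the lattice model

$$H(h)=\frac{\kappa}{2}\sum_{\langle i,j\rangle}(h_i-h_j)^2,\qquad h_i\in d_i+\mathbb Z . \tag{1}$$

The sites form an $L\times L$ square with free boundary conditions. The substrate heights $d_i$ are independent and uniform in $(-1/2,1/2]$.

The dynamic RG of Goldschmidt and Schaub and of Tsai and Shapir [3] applies near $T_c=\kappa/\pi$. Below $T_c$ it predicts a mobility $\mu=v/F\sim F^{\eta}$, with $\eta\approx1.78\,(1-T/T_c)$. The force acts as a cutoff at the length $L_F\sim F^{-1/2}$. A sample smaller than $L_F$ should therefore have $\mu\sim L^{2-z}$, where $z=2+2\eta$.

Batrouni and Hwa [4] observed a dynamical transition in the related sine-Gordon model. Cule [5] simulated model (1) on periodic samples and found a nonlinear response in general agreement with the RG. Later simulations by Schehr and Rieger [6] showed that $z\propto1/T$ well below $T_c$, which points to barriers of order $\ln L$. A one-loop functional RG gives the same behavior [7]. The rigorous results that I know of concern the statics, for example the high-temperature roughness proved by Garban and Sepúlveda [8]. I know of no earlier proof that the mobility vanishes at a fixed positive temperature.

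I first define the dynamics and state the result. The proof then has two parts. The static part shows that a certain class of configurations is very improbable. The dynamic part shows that the surface must cross this class in order to advance.

Let $\beta=1/T$, let $m(h)=L^{-2}\sum_ih_i$ be the mean height, and let $\delta_i$ be the indicator of site $i$. The surface evolves in continuous time with the Metropolis rates

$$W(h\to h\pm\delta_i)=\min\{1,e^{-\beta(\Delta H\mp F)}\}. \tag{2}$$

Write $P(h)=e^{-\beta H(h)}/Z(d)$, normalized so that each slab $a<m\le a+1$ has total weight one. The rates satisfy detailed balance with respect to

$$P_F(h)=P(h)\,e^{\beta FL^2m(h)} . \tag{3}$$

The initial surface is drawn from $P$ on the slab $-1<m\le0$. Define

$$X_F(t)=\sum_i[h_i(t)-h_i(0)],\qquad v=\limsup_{t\to\infty}\frac{\langle X_F(t)\rangle}{L^2t},\qquad \mu=\frac vF .$$

Angular brackets and "Prob" refer to thermal randomness on a fixed substrate. An overbar denotes the average over substrates.

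**Theorem.** *There is a numerical constant $c>0$ with the following property. Let $L\ge36$, $\kappa,T>0$ and $0<\epsilon<1$. With probability at least $1-\epsilon$ over the substrate,*

$$T\mu\le L^{\,7-c\epsilon\kappa/T}\qquad\text{for all }\ 0<F\le c\epsilon\kappa/L^2 . \tag{4}$$

For $T<c\epsilon\kappa/7$ the right side vanishes as a power of $L$. If the force is given and the sample has the crossover size $L=\lfloor(c\epsilon\kappa/F)^{1/2}\rfloor\ge36$, the bound becomes

$$T\mu\le\left(\frac{4F}{c\epsilon\kappa}\right)^{\eta},\qquad \eta=\frac{c\epsilon\kappa}{2T}-\frac72 . \tag{5}$$

The static part of the proof concerns the difference $n=h-h'$ of two independent equilibrium surfaces on the same substrate. This field is integer valued. Only properties that are unchanged by adding an integer constant to $n$ will be used.

The first ingredient is the statistical tilt symmetry [9]. For a real function $f$ with $\sum_if_i=0$, put

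$$\Psi(f)=\ln\langle e^{f\cdot n}\rangle,\qquad \mathcal E(f)=f\cdot(-\Delta)^{-1}f,$$

where $\Delta$ is the graph Laplacian of the square. Since $n$ is symmetric, $\Psi$ is even and nonnegative. If $-\Delta u=Tf/\kappa$, completing the square gives

$$\Psi(f)=\frac T\kappa\,\mathcal E(f)+\ln\frac{Z(d-u)Z(d+u)}{Z(d)^2}.$$

The function $\ln Z$ is continuous and periodic in each $d_i$, and $d\pm u$ has the same distribution modulo one as $d$. Hence

$$\overline{\Psi(f)}=\frac T\kappa\,\mathcal E(f). \tag{6}$$

The second ingredient describes $n$ on the bottom row, whose sites are labeled $1,\dots,L$. For every substrate, $n$ has the following representation on this row:

$$n=\text{integer constant}+\sum_a\sigma_a\mathbf 1_{I_a}. \tag{7}$$

Here $(I_a)$ is a finite random family of intervals. Given the intervals, the $\sigma_a$ are independent fair signs. The construction adapts the path reversal of van Engelenburg and Lis for the XY model [10], and is related to Sheffield's cluster swapping [11].

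To prove (7), condition on the gradient of $h+h'$. This fixes the parity of the increment $n_b$ of $n$ on each bond $b$. Subject to these parities, $(n_b)$ is an arbitrary integer field with zero circulation around every plaquette. Its weight is $\prod_bq^{n_b^2}$, where $q=e^{-\beta\kappa/4}$.

Put $Y=\xi+\xi^{-1}$, and note that $(1+a\xi^2)(1+a\xi^{-2})=(1-a)^2+aY^2$. Jacobi's triple product then reads

$$\sum_{j\ \rm even}q^{j^2}\xi^j=\prod_{r\ge1}(1-q^{8r})\left[(1-q^{8r-4})^2+q^{8r-4}Y^2\right],$$

$$\sum_{j\ \rm odd}q^{j^2}\xi^j=qY\prod_{r\ge1}(1-q^{8r})\left[(1-q^{8r})^2+q^{8r}Y^2\right].$$

Both are power series in $Y$ with nonnegative coefficients. Thus there are weights $w_K\ge0$ such that, for every integer $j$,

$$q^{j^2}=\sum_{K\ge0}w_K\,\#\{s\in\{\pm1\}^K:\ s_1+\dots+s_K=j\}. \tag{8}$$

By (8), $n_b$ can be realized as the net number of $K_b$ directed strands crossing $b$, with weight $w_{K_b}$. The parity condition constrains only $K_b$. Zero circulation means that each plaquette has equally many incoming and outgoing strands, say $r$ of each. Join them by one of the $r!$ matchings, chosen uniformly. The resulting weight depends only on the numbers $K_b$.

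The strands now form closed loops, and open curves that end outside the square. Given the undirected curves, every choice of their directions is allowed and has the same weight. The directions are therefore independent and fair.

A strand crossing a bond of the bottom row is an end of an open curve. A curve with both ends on that row produces two opposite unit steps of $n$, and a curve with one end there produces a single step. In either case it contributes $\pm\mathbf 1_I$ for an interval $I$, and reversing the curve changes the sign. This proves (7).

In particular, if $f$ has zero sum and is supported on the bottom row, then

$$e^{\Psi(f)}=\Big\langle\prod_a\cosh f(I_a)\Big\rangle,\qquad f(I)=\sum_{y\in I}f_y . \tag{9}$$

The next step measures how far the local averages of $n$ are from integers. Choose $N=2^k$ with $3N\le L<6N$. Since $L\ge36$, one has $k\ge3$ and $k\ge\frac12\ln L$. For each $j=2,\dots,k$, divide the segment $U=\{N+1,\dots,2N\}$ into dyadic blocks of size $2^j$.

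Let $G\subset U$ be a set of sites, to be chosen below. Call a block $B$ *full* if $|B\cap G|\ge|B|/2$, and let $n_B$ be the average of $n$ over $B\cap G$. For $x\in U$ define

$$S_x(n)=\sum_{\text{full }B\ni x}\operatorname{dist}(n_B,\mathbb Z). \tag{10}$$

This nonlinear quantity is controlled by two zero-sum functions that do not depend on $G$:

$$f^x=\sum_{r=1}^N\frac{\delta_{x+r}-\delta_{x-r}}r,\qquad g^x=\delta_x-\frac{\delta_{x-N}+\delta_{x+N}}2 .$$

For an interval $I$ and a full block $B$, let $p_B(I)$ be the fraction of $B\cap G$ that lies in $I$. Then $p_B(I)\le2|I\cap B|/|B|$. I claim that

$$Q(I)\equiv\sum_{\text{full }B\ni x}\operatorname{dist}(p_B(I),\mathbb Z)\le4|f^x(I)|+6|g^x(I)| . \tag{11}$$

Suppose first that $x\notin I$, so that $I$ lies on one side of $x$. The reciprocal sizes of the blocks containing both $x$ and $y$ sum to at most $2/|y-x|$. Hence $Q(I)\le\sum_{y\in I\cap U}4/|y-x|\le4|f^x(I)|$.

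Suppose next that $x\in I$. Let $\alpha\le\gamma$ be the distances from $x$ to the two ends of $I$, each truncated at $N$. If $\alpha=N$, then $I\supset U$ and $Q(I)=0$. Otherwise

$$g^x(I)\ge\tfrac12,\qquad |f^x(I)|=\sum_{\alpha<r\le\gamma}\frac1r\ge\ln R,\qquad R=\frac{\gamma+1}{\alpha+1}.$$

Blocks through $x$ of size at most $\alpha+1$ lie inside $I$ and contribute nothing. Those larger than $8(\gamma+1)$ have $p_B\le4(\gamma+1)/|B|$ and together contribute at most $1$. At most $4+\log_2R$ blocks remain, and each contributes at most $1/2$. Thus $Q(I)\le3+\ln R$, which proves (11).

Now subtract from each $p_B(I_a)$ a nearest integer, and call the remainder $\tilde p_B(I_a)$. By (7),

$$S_x\le\sum_{\text{full }B\ni x}\Big|\sum_a\sigma_a\tilde p_B(I_a)\Big| .$$

There are at most $2^k$ choices of sign for the absolute values. Summing over them and averaging over the $\sigma_a$ gives $\langle e^{\lambda S_x}\rangle\le2^k\langle\prod_a\cosh\lambda Q(I_a)\rangle$ for $\lambda\ge0$. Apply (11), the inequality $\cosh(a+b)\le(\cosh2a\,\cosh2b)^{1/2}$, the Schwarz inequality, and (9). The result, valid for every substrate and every $G$, is

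$$\langle e^{\lambda S_x}\rangle\le2^k\exp\left\{\tfrac12\Psi(8\lambda f^x)+\tfrac12\Psi(12\lambda g^x)\right\}. \tag{12}$$

To choose $G$, put $e^x=\delta_x-L^{-2}\sum_i\delta_i$, so that $e^x\cdot n=n_x-m(n)$, and let

$$V_x=\Psi(8\lambda f^x)+\Psi(12\lambda g^x)+\Psi(\lambda e^x).$$

By Thomson's principle, $\mathcal E(f)$ is the least power dissipated in a network of unit resistors by a flow with source $f$. For $f^x$, send a current $1/r$ from $x+r$ to $x-r$ along three sides of the rectangle of height $r$. These routes have length $4r$ and share no bond, so $\mathcal E(f^x)\le4\sum_{r\le N}1/r$.

The functions $g^x$ and $e^x$ are convex combinations of dipoles $\delta_x-\delta_i$. Their energies are therefore at most the largest effective resistance between two sites of the square, which is $O(\ln L)$ [12]. By (6), $\overline{V_x}\le C\lambda^2kT/\kappa$ for a numerical constant $C$. Set

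$$\lambda=\frac{\epsilon\kappa}{648\,C\,T},\qquad G=\{x\in U:\ V_x\le\lambda k/72\}. \tag{13}$$

By Markov's inequality, each site of $U$ lies outside $G$ with probability at most $\epsilon/9$. A second application shows that

$$|U\setminus G|\le N/9 \tag{14}$$

with probability at least $1-\epsilon$. From now on, fix a substrate that satisfies (14).

Call $n$ *exceptional* if some $x\in G$ has $S_x(n)\ge k/36$ or $|n_x-m(n)|\ge k$. For a given $x\in G$, the first event has probability at most $2^ke^{-\lambda k/36+V_x/2}$, by (12). The second has probability at most $2e^{-\lambda k+V_x}$. Summing over $G$ completes the static part:

$$\operatorname{Prob}(n\text{ is exceptional})\le N(N+2)e^{-\lambda k/72}\le L^2e^{-\lambda k/72}. \tag{15}$$

The dynamic part begins with a counting argument. It is in the spirit of the barrier bounds of Mikheev, Drossel and Kardar [13], who used the fact that a moving line must cross the sites in its way. Call a sequence of configurations *ascending* if each step raises one site by one unit. The claim is as follows.

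*For every $h'$, an ascending sequence whose total increase of $m$ lies in $[4k,4k+1]$ contains an $h$ for which $h-h'$ is exceptional.*

We may assume that $n=h-h'$ is exceptional at neither end of the sequence. Then the number $a_x$ of times that a site $x\in G$ is raised satisfies $2k\le a_x\le8k$. Let $A=\sum_{x\in G}a_x$, so that $A\ge2k|G|$.

Fix a block size. A block that is not full has fewer sites in $G$ than outside $G$. By (14), such blocks contain in total at most $N/9\le|G|/8$ sites of $G$, and these are raised at most $k|G|\le A/2$ times. At least $A/2$ of the steps in $G$ therefore occur in full blocks.

Consider a full block $B$ with $\ell=|B\cap G|\ge2$. Let $a_B\ge\ell$ be the number of steps in $B\cap G$. Each increases $n_B$ by $1/\ell$. Over any $\ell$ successive such steps, the values of $\operatorname{dist}(n_B,\mathbb Z)$ just before the step add up to $\lfloor\ell^2/4\rfloor/\ell\ge2\ell/9$. There are at least $a_B/(2\ell)$ complete groups of $\ell$ steps, so the sum over all $a_B$ steps is at least $a_B/9$.

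Now sum over the full blocks of all $k-1$ sizes. The values of $S_x(n)$, taken just before each step at a site $x\in G$, add up to at least $(k-1)A/18$. There are $A$ such steps, so one of them has $S_x(n)\ge(k-1)/18\ge k/36$. This proves the claim.

The actual trajectory is not ascending, but its net probability current is. To see this, note that the upward rate in (2) is nondecreasing in $F$ and in the neighboring heights, while the downward rate is nonincreasing in them. Run two surfaces with the same attempt times and the same acceptance variables. If one starts above the other and feels at least the same force, it stays above. This coupling also commutes with adding an integer to all heights.

Let $\mathcal A=\{m\le0\}$ and $\mathcal C=\{m\ge4k\}$. Let $\varphi(h)$ be the probability that the driven surface, started from $h$, reaches $\mathcal C$ before $\mathcal A$. By the coupling, $\varphi$ is nondecreasing. Hence the current

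$$J(h,i)=P_F(h)\,W(h\to h+\delta_i)\,[\varphi(h+\delta_i)-\varphi(h)]$$

is nonnegative. Outside $\mathcal A\cup\mathcal C$ one has $\sum_{\tilde h}W(h\to\tilde h)[\varphi(\tilde h)-\varphi(h)]=0$. By detailed balance, $J$ is conserved there. Let $\mathcal J$ be the total current leaving $\mathcal A$. It is finite, since only configurations with $-L^{-2}<m\le0$ contribute.

A conserved current defines a random path in the standard way [14]. Choose the first step out of $\mathcal A$ with probability $J/\mathcal J$. Choose each later step in proportion to the outgoing currents, and stop in $\mathcal C$. By induction on $m$, the path uses the step $(h,i)$ with probability $J(h,i)/\mathcal J$. Every current entering or leaving $h$ is at most $P_F(h)$, so the path visits $h$ with probability at most $L^2P_F(h)/\mathcal J$.

This path is ascending and stays within $-1<m\le4k+1$. Its increase of $m$ lies in $[4k,4k+1]$, so the claim applies. For every $h'$ it follows that

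$$\mathcal J\le L^2\sum_{-1<m(h)\le4k+1}P_F(h)\,\mathbf 1\{h-h'\text{ is exceptional}\}.$$

The sum covers $4k+2$ unit slabs. Averaging over an equilibrium $h'$ and using (3) and (15) gives

$$\mathcal J\le(4k+2)\,L^4\,e^{\beta FL^2(4k+1)-\lambda k/72}. \tag{16}$$

The initial distribution is at most $e^{\beta FL^2}P_F$. Since $P_F$ is invariant, the same bound holds at all times. A surface that reaches $\mathcal C$ by time $t$ must make, during $[0,t]$, a jump out of $\mathcal A$ after which it reaches $\mathcal C$ without returning. The expected number of such jumps is at most $t\,e^{\beta FL^2}\mathcal J$. For the force $F_0=\lambda T/(720L^2)$, Eq. (16) and $4k+2\le5k$ therefore yield

$$\operatorname{Prob}(\mathcal C\text{ is reached by time }t)\le t\theta,\qquad\theta=5kL^4e^{-\lambda k/144}. \tag{17}$$

It remains to turn this escape estimate into a bound on $v/F$. Fix $t>0$ and run an undriven surface $h^0$, whose shape is always in equilibrium. At each time $rt$, with $r=0,1,\dots$, start a coupled driven copy from $h^0(rt)$. Let $D_r$ be its total excess height over $h^0$, summed over sites, at time $(r+1)t$.

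The excess is a nonnegative integer at each site, so it is at most $D_r$ everywhere. By induction, the original driven surface satisfies

$$h(rt)\le h^0(rt)+D_0+\dots+D_{r-1}.$$

Reversibility gives $\langle X_0(t)\rangle=0$, so $\langle D_r\rangle=\langle X_F(t)\rangle$. Since the rates are bounded, it follows that $v\le\langle X_F(t)\rangle/t$.

Next, sum the detailed balance relation for the time-$t$ transition probabilities over initial and final configurations, taken modulo a common integer shift. This gives the usual fluctuation relation [15],

$$\operatorname{Prob}(X_F=-j)=e^{-\beta Fj}\operatorname{Prob}(X_F=j).$$

With $X^+=\max(X,0)$, it implies

$$\langle X_F\rangle=\sum_{j>0}j\,(1-e^{-\beta Fj})\operatorname{Prob}(X_F=j)\le\beta F\,\langle(X_F^+)^2\rangle .$$

Under the coupling, $X_F$ is nondecreasing in $F$. Hence

$$T\mu\le\frac{\langle X^+_{F_0}(t)^2\rangle}{t}\qquad\text{for all }0<F\le F_0,\ t>0 . \tag{18}$$

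If $\mathcal C$ has not been reached, then $X_{F_0}(t)\le5kL^2$. In any case $X_{F_0}(t)$ is at most the number of upward attempts. This is a Poisson variable of mean $L^2t$, and for $t\ge1$ its fourth moment is at most $15(L^2t)^4$. The Schwarz inequality and (17) now give

$$T\mu\le\frac{25k^2L^4}{t}+4L^4t^{3/2}\theta^{1/2}.$$

With $t=e^{\lambda k/720}$ and $L\ge36$ this becomes

$$T\mu\le\left(25k^2L^4+4\sqrt{5k}\,L^6\right)e^{-\lambda k/720}\le L^{7-\lambda/1440}.$$

Take $c=1/(1440\cdot648\,C)$. Then $\lambda/1440=c\epsilon\kappa/T$ and $F_0=2c\epsilon\kappa/L^2$, which proves the theorem.

The theorem also bounds the disorder average of $\ln\mu$. Equation (18) holds on every substrate, and with $t=L^{-2}$ it gives $T\mu\le2L^2$. Combining this with (4) at $\epsilon=1/2$ yields

$$\overline{\ln(T\mu)}\le-\left(\frac{c\kappa}{4T}-7\right)\ln L\qquad\text{for }0<F\le\frac{c\kappa}{2L^2}. \tag{19}$$

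In summary, at fixed low temperature the typical mobility of a sample with free edges vanishes at least as a power of its size, with an exponent at least of order $\kappa/T$. This happens although, by (6), the averaged thermal correlations are exactly those of a free Gaussian surface. By (17), the time needed to grow $4k=O(\ln L)$ layers is also at least a power of $L$ with an exponent of order $\kappa/T$. For this geometry, the result proves one side of the $1/T$ law found in Refs. [6,7].

The result does not establish the whole picture suggested by the simulations of Ref. [5]. The constant $c$ obtained here is very small, so the argument does not reach $T_c$, and no matching lower bound on $\mu$ is proved. Equation (5) concerns samples of size comparable to $L_F$, and not the limit $L\to\infty$ at fixed force. Finally, the barrier is located at the free edge, where each curve contributes a single interval. Along an interior line one curve can contribute many intervals, and (11) fails. Periodic samples would require additional control of the shapes of these curves.
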